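# Cancellation in Toeplitz operators: the radial limit and a sharp quantitative Luecking theorem

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\Omega\subset\mathbb C^d$ be a ball centred at $0$, let $A^2(\Omega)$ be its Bergman space, and let $\mathcal F$ be the Fock (Bargmann) space with weight $e^{-|z|^2}$. A complex measure $\mu$ with compact support in $\Omega$, respectively $\mathbb C^d$, defines a compact operator by $\langle T_\mu f,g\rangle=\int f\bar g\,d\mu$. For a function $V$, the operator $T_V$ is obtained by taking $\mu$ to be $V$ times the measure defining the norm.

Write $s_1\ge s_2\ge\dots$ for the singular values, and $\mathcal N(\lambda,\mu)$ or $\mathcal N(\lambda,V)$ for the number of them exceeding $\lambda$. Put
$$
\ell(\lambda)=|\log\lambda|\ \text{ in a ball},\qquad
\ell(\lambda)=\frac{|\log\lambda|}{\log|\log\lambda|}\ \text{ in the whole space}.
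$$
All limits in $\lambda$ are taken as $\lambda\downarrow0$.

### Known results

If $V\ge0$ is nonzero, continuous and compactly supported, then $\mathcal N(\lambda,V)\asymp\ell^d$. In $\mathcal F$ one has $\mathcal N\sim\ell^d/d!$ by Raikov–Warzel [RW] and Melgaard–Rozenblum [MeR]; see [FP] for a refinement. For symbols of variable sign, the best results I know are the following.

* **General compactly supported $V\ne0$.** Luecking's theorem [L] and its extensions [C, RS, AR, BR] give $\mathcal N(\lambda,V)\to\infty$, with no rate.
* **Separated signs.** Pushnitski and Rozenblum [PR] obtain the sign-definite asymptotics in $\mathcal F$, for $d=1$, when the positive and negative parts of $V$ are geometrically separated.
* **Radial symbols.** Rozenblum [R] proves
$$
\limsup\frac{\mathcal N(\lambda,V)}{\mathcal N(\lambda,|V|)}=1\tag{1}
$$
for real bounded radial $V\neq0$ with compact support or rapid decay.

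The last result covers seven spaces. Six consist of holomorphic functions on $\mathbb C^d$, or of harmonic functions or solutions of $\Delta u+u=0$ on $\mathbb R^d$ ($d\ge2$), each taken in a ball or in the whole space with Gaussian weight. The seventh is the Agmon–Hörmander space of solutions of $\Delta u+u=0$.

### New results

First, for compact support the upper limit in (1) is a limit.

**Theorem 1.** Let $V\neq0$ be a complex, integrable, radial symbol, and let $b<\infty$ be the radius of the smallest centred ball containing its essential support. In a ball of radius $R$, assume $b<R$. Then, in all seven spaces,
$$
\mathcal N(\lambda,V)\sim\mathcal N(\lambda,|V|)\sim\mathcal D(\sigma\ell(\lambda)).
$$
Here $\mathcal D(x)=x^d/d!$ in the holomorphic spaces and $\mathcal D(x)=2x^{d-1}/(d-1)!$ in the others. The constant $\sigma$ is $1/(2\log(R/b))$ in a ball, $1$ in the Gaussian spaces, and $1/2$ in the Agmon–Hörmander space.

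The main result assumes no symmetry, sign or regularity.

**Theorem 2.** In $A^2(\Omega)$ or $\mathcal F$, let $\mu$ be a compactly supported complex measure that is not concentrated on a pluripolar set. In particular, any nonzero compactly supported integrable symbol is allowed. Then
$$
\text{(i)}\quad\liminf\frac{\mathcal N(\lambda,\mu)}{(\log|\log\lambda|)^d}>0,
\qquad\qquad
\text{(ii)}\quad\limsup\frac{\mathcal N(\lambda,\mu)}{\ell(\lambda)^{d/(d+1)}}>0 .
$$

The rate in (i) is far below the sign-definite rate $\ell^d$, but it is optimal.

**Theorem 3.**

(a) In $A^2(\Omega)$ or $\mathcal F$, for any sequences $\lambda_j\downarrow0$ and $\omega_j\to\infty$, there is a real, continuous, compactly supported $V$ with $V(0)>0$ and
$$
\liminf_{j\to\infty}\frac{\mathcal N(\lambda_j,V)}{\omega_j(\log|\log\lambda_j|)^d}=0 .
$$

(b) In $A^2(\Omega)$ or $\mathcal F$, there is a real, continuous, compactly supported $V$ with $V(0)>0$ and $\mathcal N(\lambda,V)\le|\log\lambda|^{1+o(1)}$.

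(c) In $\mathcal F$, for every continuous $W:[0,\infty)\to(0,1]$, there is a real radial $V\ne0$ with $|V(z)|\le W(|z|)$ and $\liminf\mathcal N(\lambda,V)/\mathcal N(\lambda,|V|)=0$.

Theorems 2(i) and 3(a) determine exactly which rates hold in Luecking's theorem. *A positive function $\varphi$ satisfies $\liminf\mathcal N(\lambda,V)/\varphi(\lambda)>0$ for every nonzero compactly supported symbol $V$ if and only if $\varphi=O((\log|\log\lambda|)^d)$.*

In (a) and (b) we have $\mathcal N(\lambda,|V|)\ge c\ell^d$, by Theorem 1 and monotonicity. So radiality cannot be dropped from Theorem 1, and for $d\ge2$ it cannot be dropped even from (1). By (c), no decay condition can replace compact support in Theorem 1.

Two questions remain open. The best exponent in (ii) is only shown to lie in $[d/(d+1),1]$, and I do not decide whether (1) holds for nonradial symbols when $d=1$.

### Classical tools

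* **Bernstein–Walsh–Siciak inequality** (see [K]). If $E$ is compact and not pluripolar, and $K$ is bounded, then $\sup_K|P|\le C^{\deg P}\sup_E|P|$ for all polynomials $P$. Countable unions of pluripolar sets are pluripolar.
* **Polynomials on an interval or a real disc.** We use Markov's inequality $\|\nabla P\|_\infty\le C(\deg P)^2\|P\|_\infty$, and the fact that the absolute values of the coefficients sum to at most $C^{\deg P}\|P\|_\infty$. By Jackson's theorem, an $L$-Lipschitz function is within $CL/n$ of a polynomial of degree at most $n$.
* **Theorem on bounded moments** [MR]. Let $h\in L^1(0,a)$ and $0<\beta<a$. Let $\nu_j>0$ satisfy $\inf(\nu_{j+1}-\nu_j)>0$ and $\sum1/\nu_j=\infty$. If $\int_0^ax^{\nu_j}h\,dx=O(\beta^{\nu_j})$, then $h=0$ a.e. on $(\beta,a)$.

Fix a nonincreasing Gevrey function $\psi_0$, equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[3/4,\infty)$, with $|\psi_0^{(j)}|\le(Cj^2)^j$ for $j\ge1$. On any Euclidean space put $\psi(x)=\psi_0(|x|^2)$.

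## 2. Proof of Theorem 1

Separation of variables [R, §2] diagonalizes $T_V$ in an orthogonal basis. The eigenvalues are $a_k/c_k$, with multiplicities $d_k\sim\mathcal D'(k)$, where
$$
a_k=\int_0^{b^2}x^\nu\phi_\nu(x)^2v(x)\,dx .
$$
Here $\nu=k+d-1$ in the holomorphic spaces and $\nu=k+(d-2)/2$ otherwise. The function $v(x)$ is $V(\sqrt x)$, multiplied by $e^{-x}$ in the Gaussian spaces. For the Helmholtz equation $\phi_\nu(r^2)=\Gamma(\nu+1)(2/r)^\nu J_\nu(r)$, and otherwise $\phi_\nu=1$.

Since $\phi_\nu\to1$ locally uniformly, $|a_k|\le Cb^{2k}$. The normalizing constants satisfy
$$
\log c_k=2k\log R+o(k),\qquad k\log k+O(k),\qquad 2k\log k+O(k)\tag{2}
$$
in the ball, Gaussian and Agmon–Hörmander cases respectively. The Gaussian Helmholtz case uses $\int_0^\infty J_\nu(r)^2e^{-r^2}r\,dr=\frac12e^{-1/2}I_\nu(1/2)$. In the Agmon–Hörmander case $c_k$ is a constant multiple of $4^\nu\Gamma(\nu+1)^2$.

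We first remove the Bessel factor. Its power series and the beta integral give
$$
\phi_\nu(x)=1+\int_0^1t^\nu K_0(x,t)\,dt,\qquad
K_0(x,t)=\sum_{j\ge1}\frac{(-x/4)^j(1-t)^{j-1}}{j!\,(j-1)!}.
$$
Hence $\phi_\nu(x)^2=1+\int_0^1t^\nu K(x,t)\,dt$, where
$$
K(x,t)=2K_0(x,t)+\int_t^1K_0(x,s)K_0(x,t/s)\frac{ds}s=O(1+|\log t|).
$$
By Fubini's theorem, $a_k=\int_0^{b^2}y^\nu h(y)\,dy$ with the integrable function
$$
h(y)=v(y)+\int_y^{b^2}K(x,y/x)\,v(x)\frac{dx}x .
$$
In the non-Helmholtz spaces put $h=v$.

Let $0<\beta<b$. If $h$ vanished a.e. on $(\beta^2,b^2)$, then so would $v$, by Gronwall's inequality. This contradicts the definition of $b$. By the theorem on bounded moments, the set $S=\{k\ge1:|a_k|\le\beta^{2k}\}$ therefore satisfies $\sum_{k\in S}1/k<\infty$. So $S$ has density zero, and $\sum_{k\in S,\,k\le x}d_k=o(\mathcal D(x))$. Finally,
$$
\sum_{\substack{k\ge1,\ k\notin S\\ \beta^{2k}>\lambda c_k}}d_k\ \le\ \mathcal N(\lambda,V)\ \le\sum_{Cb^{2k}>\lambda c_k}d_k .
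$$
Insert (2) and let $\beta\uparrow b$. The same argument applies to $|V|$. ∎

## 3. Proof of Theorem 2

Until §3.4 we work in $A^2(\Omega)$. Write $T=T_\mu$, and scale $\mu$ so that $\|T_{|\mu|}\|\le1$. For $\Phi\in H^\infty(\Omega)$, let $T^\Phi$ be the Toeplitz operator of $e^{\Phi-\bar\Phi}\mu$. Identifying functions with multiplication operators, we have
$$
T^\Phi=(e^{-\Phi})^*\,T\,e^{\Phi},\qquad\|T^\Phi\|\le1 .
$$
The norm bound holds because $|e^{\Phi-\bar\Phi}|=1$. Weights of this form are familiar from Bukhgeim's work on inverse problems [B]. Define
$$
U_n(t)=\sup_{\|\Phi\|_\infty\le e^t}\ \sum_{j=1}^n\log s_j(T^\Phi),\qquad U_0=0 .
$$
Then
$$
U_n(t)\le0,\qquad U_n(t)\le\sum_{j=1}^n\log s_j(T)+2ne^t.\tag{3}
$$

### 3.1. Some modulation has a large determinant

**Proposition 4.** There is $C_0$ such that, for all large $m$ and $n=\binom{m+d}d$,
$$
U_n(C_0m)\ge-C_0mn^2 .
$$

The passage to determinants and symmetric functions is Luecking's idea [L]. Step 2 below is a quantitative form of Prony's method.

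*Proof.* Constants in this proof do not depend on $m$. Any fixed power of $n$ is at most $e^{Cm}$.

**Step 1: choice of points.** Write $d\mu=h\,d|\mu|$ with $|h|=1$. By the Besicovitch differentiation theorem, $|\mu|$-almost every $w$ is a Lebesgue point of $h$ with respect to $|\mu|$ and satisfies $\liminf_{\rho\to0}\rho^{-2d}|\mu|(B(w,\rho))>0$. Since $\psi$ is an average of indicators of centred balls, each such $w$ satisfies
$$
\Big|\int\psi\Big(\frac{z-w}\rho\Big)d\mu(z)\Big|\ge\rho^{2d+1}\tag{4}
$$
for all small $\rho$. Thus the compact sets
$$\{w\in\operatorname{supp}\mu:\text{(4) holds for all }\rho\le1/j\},\qquad j\ge1,$$
together carry $|\mu|$. One of them, call it $E$, is not pluripolar.

Choose Fekete points $\mathbf w=(w_1,\dots,w_n)\in E^n$, that is, points maximizing the modulus of the Vandermonde determinant for polynomials of degree at most $m$. Their Lagrange polynomials satisfy $p_a(w_b)=\delta_{ab}$ and $|p_a|\le1$ on $E$. Hence $|p_a|\le e^{Cm}$ on the $1$-neighbourhood of $\Omega$. By Cauchy's estimate, $|w_a-w_b|\ge e^{-Cm}$ for $a\ne b$.

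**Step 2: symmetric coordinates.** For $\mathbf z=(z_1,\dots,z_n)$ define $n\times n$ matrices
$$
L=\big(p_a(z_j)\big)_{a,j},\qquad Y^\nu=\big((z_j-w_a)_\nu\,p_a(z_j)\big)_{a,j}\quad(1\le\nu\le d).
$$
Put $D(\mathbf z)=\det L$ and
$$
y(\mathbf z)=(LL^t-I,\ Y^1L^t,\dots,Y^dL^t)\in\mathbb C^q,\qquad q=(d+1)n^2 .
$$
Then $y(\mathbf w)=0$. Each coordinate of $y$ has the form $\text{const}+\sum_j\phi(z_j)$, where $\phi$ is a polynomial bounded by $e^{Cm}$ on the $1$-neighbourhood of $\Omega$.

We claim that there is $B=e^{Cm}$ with the following property:
$$
\mathbf z\in\Omega^n,\ |y(\mathbf z)|\le1/B\quad\Longrightarrow\quad|\mathbf z-\mathbf w|\le B|y(\mathbf z)|\ \text{ after permuting the }z_j.\tag{5}
$$
Indeed, if $|y|\le1/2$, then $(L^t)^{-1}=(LL^t)^{-1}L$ has norm at most $e^{Cm}$, so $\|Y^\nu\|\le e^{Cm}|y|$. Also $|\sum_jp_a(z_j)^2|\ge1/2$. So for each $a$ there is $j$ with $|p_a(z_j)|^2\ge1/(2n)$, and then $|z_j-w_a|\le e^{Cm}|y|$. If $B$ is large enough, the separation of the $w_a$ makes the map $a\mapsto j$ injective. This proves (5).

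Let $y'\in\mathbb C^{dn}$ consist of the diagonal entries of the last $d$ blocks of $y$. Directly from the definition,
$$
y'(\mathbf w+x)=x+O(|x|^2).
$$
By Cauchy's estimates we can choose $\delta=e^{-Cm}$, smaller than half the separation of the $w_a$, so that two bounds hold for $|x|\le\delta$. The differential of this map is within $1/2$ of the identity, and $\|L-I\|\le1/(2n)$. In particular $|D(\mathbf w+x)|\ge1/2$.

The map $x\mapsto y'(\mathbf w+x)$ is then injective on $|x|<\delta$, and its image contains the ball $|y'|<\delta/2$. Compose its inverse with the projection $y\mapsto y'$. This gives a holomorphic map $G=(G_1,\dots,G_n)$ from the ball $|y|<\delta/2$ in $\mathbb C^q$ to the ball $|x|<\delta$.

**Step 3: an exactly factorizing test function.** Put $\eta=\delta/(4B)$. Choose $\rho=e^{-Cm}<\delta$ so small that $\max_a|x_a|\le\rho$ implies $|y(\mathbf w+x)|\le\eta/2$. Define
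$$
\Psi(y)=\psi(y/\eta)\,|D(\mathbf w+G(y))|^{-2}\prod_{a=1}^n\psi(G_a(y)/\rho),
$$
extended by zero for $|y|\ge\eta$. For all $\mathbf z\in\Omega^n$,
$$
\Psi(y(\mathbf z))\,|D(\mathbf z)|^2=\sum_{\pi\in S_n}\prod_{a=1}^n\psi\Big(\frac{z_{\pi(a)}-w_a}\rho\Big).\tag{6}
$$
To see this, note that both sides are symmetric and vanish if $|y(\mathbf z)|\ge\eta$. Otherwise, by (5), we may assume $|\mathbf z-\mathbf w|\le\delta/4$, and then $G(y(\mathbf z))=\mathbf z-\mathbf w$. Only the identity permutation can contribute on the right. When it does, $\psi(y/\eta)=1$.

Integrating (6) and using (4), we get
$$
\Big|\int\Psi(y(\mathbf z))\,|D|^2\,d\mu^{\otimes n}\Big|\ge n!\,\rho^{(2d+1)n}\ge e^{-Cmn}.\tag{7}
$$

**Step 4: Fourier expansion.** Restrict $\Psi$ to a real line with unit direction, and consider derivatives of order $1\le j\le4q$ at points with $|y|\le\eta$. By Cauchy's estimates, those of $G$ and of $1/D(\mathbf w+G)$ are at most $2\,j!\,(4/\delta)^j\le e^{Cmj}$. Faà di Bruno's formula, a sum over at most $j^j$ set partitions, gives a bound $e^{Cmj}$ for each cutoff factor.

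Apply Leibniz's rule to the $n+3$ factors of $\Psi$. It shows that every directional derivative of order $4q$ is at most $A^{4q}$, for some $A=e^{Cm}\ge e^m$. Also $|\Psi|\le4$, and $\Psi$ is supported in the unit ball, whose volume is less than $6$ in every dimension. Therefore
$$
\Psi(y)=\int_{\mathbb C^q}\widehat\Psi(\xi)\,e^{i\operatorname{Re}(\xi\cdot y)}d\xi,\qquad|\widehat\Psi(\xi)|\le\min\{1,(A/|\xi|)^{4q}\}.
$$
Put
$$\tau(\xi)=\int e^{i\operatorname{Re}(\xi\cdot y(\mathbf z))}|D|^2\,d\mu^{\otimes n}.$$
Then $|\tau|\le e^{Cmn}$, and the integral in (7) equals $\int\widehat\Psi\,\tau$. The region $|\xi|>A^3$ contributes at most $6A^{-2q}e^{Cmn}$. Since $q\ge n^2$, this is negligible compared with (7). Hence some $\xi$ with $|\xi|\le A^3$ satisfies
$$
|\tau(\xi)|\ge A^{-6q}e^{-Cmn}\ge e^{-C'mn^2}.
$$

For this $\xi$, write $\frac i2\,\xi\cdot y(\mathbf z)=\text{const}+\sum_j\Phi(z_j)$, where $\|\Phi\|_\infty\le e^{Cm}$. Andréief's identity gives
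$$
|\tau(\xi)|=n!\,\big|\det\big(\langle T^\Phi p_a,p_b\rangle\big)\big|\le n!\prod_a\|p_a\|^2\prod_{j\le n}s_j(T^\Phi).
$$
Since $n!\prod_a\|p_a\|^2\le e^{Cmn}$, the proposition follows. ∎

**Proof of (i).** Proposition 4, (3) and $s_j(T)\le1$ give
$$
\log s_n(T)\ge-C_0mn^2-2ne^{C_0m}\ge-e^{Cm}.
$$
So $\mathcal N(\lambda,\mu)\ge m^d/d!$ whenever $m$ is large and $e^{Cm}<|\log\lambda|$. ∎

### 3.2. Almost subharmonicity

Fix $\Phi$ with $\|\Phi\|_\infty\le1$. For $\xi\in\mathbb C$ put $u_n(\xi)=\sum_{j\le n}\log s_j(T^{\xi\Phi})$. The next lemma is a singular-value analogue of the classical two-dimensional Toda equation for moment determinants.

**Lemma 5.** Let $n\ge1$ and $u_n(\xi_0)>-\infty$. Near $\xi_0$ there is a smooth function $v\le u_n$ with $v(\xi_0)=u_n(\xi_0)$ and
$$
\partial\bar\partial v(\xi_0)\ge-n^2\,\frac{s_{n+1}(T^{\xi_0\Phi})}{s_n(T^{\xi_0\Phi})}.
$$

*Proof.* Let $S=\bigwedge^nT^{\xi_0\Phi}$. Its two largest singular values are $\sigma_1=e^{u_n(\xi_0)}$ and $\sigma_2=\sigma_1s_{n+1}/s_n$. Choose unit vectors $f,g$ with $Sf=\sigma_1g$ and $S^*g=\sigma_1f$. We have $\bigwedge^ne^{\zeta\Phi}=e^{\zeta X}$ for an operator $X$ with $\|X\|\le n$. Put
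$$
h(\zeta)=\langle Se^{\zeta X}f,\ e^{-\zeta X}g\rangle .
$$
Then $h(0)=\sigma_1$ and $|h(\zeta)|\le e^{u_n(\xi_0+\zeta)}$. Differentiating,
$$
\partial\bar\partial\log h(0)=-\sigma_1^{-1}\big\langle\big(S-\sigma_1\langle\cdot,f\rangle g\big)Xf,\ Xg\big\rangle .
$$
This has modulus at most $n^2\sigma_2/\sigma_1$. Take $v(\xi)=\log|h(\xi-\xi_0)|$. ∎

### 3.3. Proof of (ii)

Put $p=1+1/d$, $\kappa=(p+1)/(p-1)=2d+1$ and $\gamma=2/(p+1)<1$. Fix $\theta\in(\gamma,1)$.

Suppose that (ii) fails. Then $j^{-p}\log s_j(T)\to-\infty$. By (3), for each $a\ge1$ there is $K_a$ such that
$$
U_n(t)\le K_a-(a+3)n^{p+1}+2ne^t\qquad(n\ge0,\ t\ge0).\tag{8}
$$
So, for $t$ larger than a threshold depending on $a$,
$$
U_n(t)+2tn^2+an^{p+1}+1<0\qquad\text{whenever }n\ge e^t.\tag{9}
$$
Define two functions that do not depend on $a$:
$$
Q(t)=\sup_{n\ge0}\big(U_n(t)+2tn^2\big),\qquad F(t)=t^{-\kappa}Q(t)+3^\kappa .
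$$
By (3) and (9), $0\le Q(t)\le2te^{2t}$ for large $t$.

**A maximum principle.** Fix $\Phi$ with $\|\Phi\|_\infty\le1$. For $n\ge0$ and $1\le|\xi|\le e^t$, put
$$
H(n,\xi)=u_n(\xi)+2tn^2+a\Big(1-\frac{\log|\xi|}t\Big)n^{p+1}+e^{-2t}|\xi|^2 .
$$
Since $H(0,\xi)>0$, (9) shows that $H$ attains its maximum at some $(n,\xi_0)$ with $n<e^t$.

Suppose that $\xi_0$ is interior to the annulus. Then clearly $n\ge1$. The inequality $H(n+1,\xi_0)+H(n-1,\xi_0)\le2H(n,\xi_0)$ and the convexity of $n^{p+1}$ give $s_{n+1}/s_n\le e^{-4t}$ at $\xi_0$. Replace $u_n$ in $H(n,\cdot)$ by the function $v$ of Lemma 5. The resulting smooth function has a local maximum at $\xi_0$. But its $\partial\bar\partial$ there is at least $e^{-2t}-n^2e^{-4t}>0$, a contradiction.

So the maximum is attained on the boundary. On $|\xi|=e^t$ we have $H\le Q(t)+1$. On $|\xi|=1$, the bound (8) for $U_n(0)$ gives
$$
H\le K_a+1+\sup_n(2tn^2-n^{p+1})\le K_a+1+(2t)^\kappa .
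$$
Evaluate $H$ at $\xi=e^{\theta t}$ and take the supremum over $\Phi$. For all $n$, and all $t$ larger than a threshold depending on $a$, we obtain
$$
U_n(\theta t)+2tn^2+(1-\theta)an^{p+1}\le t^\kappa F(t).\tag{10}
$$

**The function $F$ is bounded for large $t$.** Take $a=1$ in (10). Every $n$ with $U_n(\theta t)+2\theta tn^2\ge0$ satisfies $(1-\theta)n^{p+1}\le t^\kappa F(t)$. Since $U_n\le0$ and $1+\kappa\gamma=\kappa$, it follows that $Q(\theta t)\le Ct^\kappa F(t)^\gamma$. Thus
$$F(\theta t)\le CF(t)^\gamma .$$
Iterate this $k$ times, and use $\log F(t)\le3t$ for large $t$:
$$
\log F(t)\le C'+\gamma^k\log F(\theta^{-k}t)\le C'+3t(\gamma/\theta)^k .
$$
Letting $k\to\infty$ gives $F(t)\le e^{C'}$.

**Conclusion.** Let $a$ be arbitrary. In (10) take $n=\binom{m+d}d$ and $\theta t=C_0m$, with $m$ large. By Proposition 4,
$$
(1-\theta)\,a\,n^{p+1}\le Cm^{2d+1}+C_0mn^2,
$$
where $C$ does not depend on $a$. Both $n^{p+1}$ and $mn^2$ are comparable to $m^{2d+1}$. This is impossible for large $a$. ∎

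### 3.4. The Fock space

Choose a centred ball $\Omega$ containing $\operatorname{supp}\mu$. Let $T_\Omega$ and $T_{\mathcal F}$ be the operators of $\mu$ in the two spaces. Let $\Pi_N$ be the orthogonal projection of $A^2(\Omega)$ onto the polynomials of degree less than $N$.

Monomials are orthogonal in $\mathcal F$ and on every centred ball. Comparing their norms gives, for large $N$,
$$
\|T_\Omega-\Pi_NT_\Omega\Pi_N\|\le Ce^{-cN},\qquad\|\Pi_Nf\|_{\mathcal F}^2\le N^{2N}\|f\|^2_{A^2}.
$$
Therefore $s_j(T_\Omega)\le N^{2N}s_j(T_{\mathcal F})+Ce^{-cN}$. For $N=\lfloor\ell(\lambda)/4\rfloor$, with the whole-space $\ell$, we have $N^{2N}\le\lambda^{-1/2}$. Hence
$$
\mathcal N_{\mathcal F}(\lambda,\mu)\ge\mathcal N_\Omega\big(e^{-c'\ell(\lambda)},\mu\big)
$$
for small $\lambda$. Since $\ell$ is continuous and $\log\ell\sim\log|\log\lambda|$, both (i) and (ii) follow in $\mathcal F$. ∎

## 4. Proof of Theorem 3

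For a function $f$ on the unit disc $\mathbb D\subset\mathbb C$, put
$$
m_{jk}(f)=\int_{\mathbb D}z^j\bar z^kf\,dA,\qquad\mathbf M_N(f)=(m_{jk}(f))_{0\le j,k<N}.
$$

### 4.1. A cutoff of almost finite rank

**Lemma 6.** For every sufficiently large integer $M$ and every integer $r\ge1$, put
$$
\Theta(z)=\psi(z^r)\exp\big(M^3(z^r-\bar z^r)\big).
$$
Then $\mathbf M_{2M}(\Theta)$ is entrywise within $M^{-M/2}$ of a matrix of rank at most $r$.

*Proof.* Fix $k\ge0$ and put
$$
I(j,s)=\int z^j\bar z^k(\partial^s\psi)(z^r)\,e^{M^3(z^r-\bar z^r)}dA .
$$
For $s\ge1$ we have $|\partial^s\psi|\le(Cs^2)^s$, and the integrand is supported where $1/2\le|z|^r<1$. So in that case $j$ may be any integer. Integration by parts in $z$ gives
$$
I(j,s)=-M^{-3}\Big(\frac{j+1-r}r\,I(j-r,s)+I(j,s+1)\Big).\tag{11}
$$
This holds for $s\ge1$, and also for $s=0$ if $j\ge r$.

Let $0\le j<2M$, and apply (11) $M$ times to $I(j,1)$. We get $2^M$ terms. For some $0\le i\le M$, each is a product of $M^{-3M}$, of $i$ factors of modulus at most $2M$, and of $\pm I(j-ir,1+M-i)$. On the support, $|z|^{j-ir}\le2^i$. Hence
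$$
|I(j,1)|\le M^{-3M}(CM^2)^{M+1}\le M^{-M/2}.
$$

Now use (11) with $s=0$. For $r\le j<2M$, row $j$ of $\mathbf M_{2M}(\Theta)$ equals row $j-r$ times a number of modulus at most $1$, up to entrywise errors $M^{-3}M^{-M/2}$. After at most $2M$ such steps, each row is reduced to a multiple of one of the first $r$ rows. ∎

The point is that $\Theta$ is close to $1$ on most of the disc as soon as $r$ is a large multiple of $\log M$.

### 4.2. Lowering the rank while keeping earlier moments

Let $\mathcal L_N$ be the set of functions on $\overline{\mathbb D}$ that vanish on the circle and have Lipschitz constant at most $N^4$.

**Lemma 7.** There is $N_0\ge4$ with the following property. Let $N\ge N_0$ and $M\ge N^{40}$ be integers, and let $f\in\mathcal L_N$ with $\|f\|_\infty\le2$. Then there is $g\in\mathcal L_M$ such that

* $\|g-f\|_\infty\le1/N$;
* $\mathbf M_N(g)=\mathbf M_N(f)$;
* $\mathbf M_M(g)$ is entrywise within $e^{-M}$ of a matrix of rank at most $N^{34}\log M$.

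*Proof.* Take $\Theta$ from Lemma 6 with $r=\lceil4N^{11}\log M\rceil$. For $|z|\le1-N^{-11}$ we have $|z|^r\le M^{-4}$, so $|\Theta-1|\le2/M$. On the rest of the disc, $|f|\le N^{-7}$. By Jackson's theorem there is therefore a polynomial $P_0(z,\bar z)$ of degree at most $N^{11}$ such that
$$
\|f-P_0\Theta\|_\infty\le CN^{-7}.
$$
We also have $\|\Theta-1\|_{L^1(\mathbb D)}\le CN^{-11}$.

Let $\mathcal P=\operatorname{span}\{z^j\bar z^k:j,k<N\}$, and let $\Pi$ be the orthogonal projection of $L^2(\mathbb D)$ onto $\mathcal P$. Markov's inequality gives $\|P\|_\infty^2\le CN^4\|P\|_2^2$ on $\mathcal P$. Since $\|\Pi h\|_2^2\le\|h\|_1\|\Pi h\|_\infty$, it follows that
$$\|\Pi h\|_\infty\le CN^4\|h\|_1 .$$
So the map $P\mapsto\Pi(P\Theta)$ is within $CN^{-7}$ of the identity on $(\mathcal P,\|\cdot\|_\infty)$. We can therefore solve
$$
\Pi(P_1\Theta)=\Pi(f-P_0\Theta),\qquad P_1\in\mathcal P,\quad\|P_1\|_\infty\le CN^{-3}.
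$$

Put $g=(P_0+P_1)\Theta$. The first two assertions follow. The function $g$ vanishes on the circle, and its Lipschitz constant is at most $CN^{22}+CrM^3\le M^4$.

The polynomial $P_0+P_1$ has at most $N^{22}$ monomials, and the absolute values of its coefficients sum to at most $C^{N^{11}}$. Each monomial contributes to $\mathbf M_M(g)$ a multiple of a submatrix of $\mathbf M_{2M}(\Theta)$. By Lemma 6 we obtain rank at most $N^{22}r\le N^{34}\log M$, with entrywise error at most $C^{N^{11}}M^{-M/2}\le e^{-M}$. ∎

### 4.3. Proof of (a) and (b)

Take any integers $N_1\ge N_0$ and $N_{k+1}\ge N_k^{40}$. Start from $f_1=1-|z|$ and apply Lemma 7 repeatedly. The functions $f_k\in\mathcal L_{N_k}$ converge uniformly. Let $u$ be the real part of the limit, extended by zero outside $\mathbb D$. It is continuous, with $|u|\le2$ and $u(0)\ge1/2$.

Later steps preserve $\mathbf M_{N_k}$, and taking the real part at most doubles the rank. So for $k\ge2$ the matrix $\mathbf M_{N_k}(u)$ is entrywise within $e^{-N_k}$ of a matrix of rank at most
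$$
R_k=2N_{k-1}^{34}\log N_k .
$$
Let $A(u)$ be the operator on $\ell^2$ whose form has matrix $(2^{-i-j}m_{ij}(u))_{i,j\ge0}$. Truncating this matrix, we see that for every $N$,
$$
A(u)\text{ is within }C2^{-N}\text{ of rank}\le N,\text{ and also of rank}\le R_k\text{ whenever }N_k\ge N.\tag{12}
$$

Construct $u_1,\dots,u_d$ in this way, possibly from different sequences. Choose $b>0$ so that the closed polydisc of radius $2b$ lies in the domain. Put
$$V(z)=\prod_{i=1}^du_i(z_i/b),$$
multiplied by $e^{|z|^2}$ in the Fock case. The map $J:\sum f_\alpha z^\alpha\mapsto((2b)^{|\alpha|}f_\alpha)$ is bounded into $\ell^2$, and
$$
T_V=b^{2d}J^*\big(A(u_1)\otimes\dots\otimes A(u_d)\big)J .
$$
Put $N(\lambda)=\lceil2|\log\lambda|\rceil$, so that $2^{-N(\lambda)}=o(\lambda)$. For small $\lambda$, the number $\mathcal N(\lambda,V)$ is then at most the product of any ranks that (12) provides for the $d$ factors at $N=N(\lambda)$.

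**(a)** Choose $j_k$ inductively so that $N_k=N(\lambda_{j_k})\ge N_{k-1}^{40}$ and $\omega_{j_k}\ge kN_{k-1}^{34d}$. Use this sequence for all factors. Then
$$
\mathcal N(\lambda_{j_k},V)\le R_k^d\le\frac Ck\,\omega_{j_k}(\log|\log\lambda_{j_k}|)^d .
$$

**(b)** Put $L_k=2^{k!}$. Construct $u_i$ from the sequence of those $L_k$ with $k$ large and $k\equiv i\pmod d$. Given a large $N=N(\lambda)$, choose $k$ with $L_{k-1}<N\le L_k$.

The indices $l=k,\dots,k+d-2$ belong to $d-1$ distinct factors. For each of these factors, (12) gives rank at most
$$
2L_{l-d}^{34}\log L_l\le2L_{k-2}^{34}(k+d)!=N^{o(1)},
$$
because $L_{k-2}=L_{k-1}^{1/(k-1)}$. For the remaining factor use rank $N$. Hence $\mathcal N(\lambda,V)\le N^{1+o(1)}$. ∎

### 4.4. Proof of (c)

For radial $V$ put $v(x)=V(\sqrt x)\,x^{d-1}e^{-x}$. On homogeneous polynomials of degree $k$, the operator $T_V$ has the eigenvalue $\int x^kv\,dx/\Gamma(k+d)$.

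There is an absolute constant $C_1\ge1$ such that every real polynomial $P$ of degree less than $M$ satisfies
$$
\sup_{[1,2]}|P|\le C_1^M\max_{k<M}\Big|\int_1^2x^kP\,dx\Big|.\tag{13}
$$
To see this, use $\|P\|_\infty^2\le CM^2\int_1^2P^2$, expand one factor $P$ in monomials, and apply the coefficient bound. In particular, these $M$ moments can be prescribed arbitrarily.

Let $V$ be real, bounded and radial, with $\operatorname{supp}v\subset[0,B]$. Fix an integer $A\ge2$ and put $X=2BC_1^A$. For large $N$, choose $P$ of degree less than $AN$ with
$$
\int_1^2x^kP\,dx=\begin{cases}0,&k<N,\\-X^{-k}\int x^kv\,dx,&N\le k<AN.\end{cases}
$$
By (13), $\|P\|_\infty\le2^{-N}\|v\|_1$. Add $X^{-1}P(x/X)\mathbf 1_{[X,2X]}(x)$ to $v$, and call the resulting symbol $\widetilde V$. The difference $\widetilde V-V$ is supported in a fixed annulus outside $\operatorname{supp}V$, and tends to zero uniformly as $N\to\infty$.

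The eigenvalues of $T_{\widetilde V}$ vanish for $N\le k<AN$, and have modulus at most $2\|v\|_1(2X)^k/k!$ for all $k$. For $\lambda=N^{-AN/2}$ we have $\ell(\lambda)\sim AN/2$. So for large $N$,
$$
\mathcal N(\lambda/2,\widetilde V)\le N^d\le(3\ell(\lambda)/A)^d .
$$

Start from a real, radial, compactly supported $V_1\ne0$ with $|V_1|\le W/2$, and put $\lambda_1=1$. Repeat the construction with $A=2,3,\dots$. This gives symbols $V_j$ and numbers $\lambda_j\downarrow0$ with
$$
|V_j-V_{j-1}|\le2^{-j}\lambda_{j-1}W,\qquad\mathcal N(\lambda_j/2,V_j)\le(3\ell(\lambda_j)/j)^d\qquad(j\ge2).
$$
The limit $V$ satisfies $|V_1|\le|V|\le W$ and $\|V-V_j\|_\infty\le\lambda_j/2$. Hence $\mathcal N(\lambda_j,V)=o(\ell(\lambda_j)^d)$. On the other hand, Theorem 1 gives $\mathcal N(\lambda,|V|)\ge\mathcal N(\lambda,|V_1|)\sim\ell^d/d!$. ∎
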